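# Unequal Crossover with Selection: Global Convergence in Discrete and Continuous Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unequal crossover (UC) conserves the mean length of a tandem array, so it cannot explain why a gene family has a characteristic size. We add viability selection of arbitrary strength, given by a log-concave function of the copy number, and determine the long-time behaviour of random UC for every initial distribution. If the viability is not monotone, there is exactly one non-trivial equilibrium. It attracts all non-trivial solutions exponentially fast, in discrete and in continuous time. This remains true when imperfect alignments are mildly penalized. A non-constant monotone viability leads to loss or to unbounded growth of the array. Under stabilizing selection, a population of size $N$ follows the deterministic dynamics within $O(N^{-1/2})$ for exponentially many generations, and for all time if loss of the array is lethal.

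## 1. Introduction

When two chromosomes with tandemly repeated genes pair out of register, a crossover moves copies from one to the other. This creates variation in copy number but does not change the population mean. The neutral dynamics therefore has a continuum of equilibria. The usual explanation for the observed size of a gene family is a balance between UC and selection against arrays that are too short or too long.

A general class of neutral models was set up by Shpak and Atteson [11]. Redner and Baake [10] proved convergence for its two extreme members and existence of fixed points for the others; see also [1]. Models with selection are older. For a crossover rule of their own, Krüger and Vogel [6] reported that selection for an optimal length produces a stationary distribution independent of the initial one. Takahata [12] computed such equilibria numerically. Otto, Zheng and Wiehe [9] studied uniformly distributed break points with epistatic selection by a combination of calculation and simulation. We know of no proof of uniqueness or global stability for these nonlinear models. Selection destroys the conservation law, the detailed balance and the closed moment equations on which the neutral theory of random UC rests.

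Let $p=(p_k)_{k\ge0}$ be the distribution of the copy number in an infinite population. The recombinator of [10, 11] is
$$
\mathcal R_q(p)_i=\sum_{k,\ell\ge0}T^{(q)}_{i|k\ell}\,p_kp_\ell,\qquad
T^{(q)}_{i|k\ell}=C^{(q)}_{k\ell}\,\bigl(1+\min\{k,\ell,i,j\}\bigr)\,q^{\,0\vee(k\wedge\ell-i\wedge j)} .\tag{1}
$$
Here $j=k+\ell-i$, the coefficient is zero if $j<0$, and $C^{(q)}_{k\ell}$ makes the sum over $i$ equal to $1$. The parameter $q\in(0,1]$ penalizes overhangs, and $q=1$ is *random UC*. The symmetry between $i$ and $j$ shows that $\mathcal R_q$ preserves the mean.

A newborn with $k$ copies survives with probability $w_k\in[0,1]$. We assume that $w$ is *log-concave*: its support is a non-empty interval $I$, with end points $k_-\le k_+\le\infty$, and $w_k^2\ge w_{k-1}w_{k+1}$. We call $w$ *stabilizing* if it is not monotone. Examples are Gaussian selection around a positive integer, truncation to a finite window not containing $0$, and an essential gene with a multiplicative cost per copy.

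Let $\mathcal P$ be the set of probability vectors supported in $I$, with the $\ell^1$ norm $\|\cdot\|$. Crossover followed by selection is the map
$$
\mathcal S_q(p)=\frac{w\,\mathcal R_q(p)}{Z_q(p)},\qquad Z_q(p)=\sum_k w_k\mathcal R_q(p)_k ,
$$
of $\mathcal P$ into itself. Products of sequences are pointwise, and $Z_q>0$ because $T^{(q)}_{k|kk}>0$. We study
$$
p(t+1)=\frac{(1-r)\,p(t)+r\,w\,\mathcal R_q(p(t))}{1-r+rZ_q(p(t))},\qquad 0<r\le1, \tag{2}
$$
and
$$
\dot p=w\,\mathcal R_q(p)-Z_q(p)\,p. \tag{3}
$$
For $r=1$, equation (2) iterates $\mathcal S_q$. For $r<1$, and in (3), generations overlap. With $w\equiv1$ and $r=1$, these are the two dynamics of [10]. If $w_0>0$, the point mass $e_0$ at zero is a fixed point, which we call *trivial*.

We ask three questions.

1. Does selection single out one equilibrium?
2. Is it reached from every initial distribution, and how fast?
3. Does it describe a large finite population over long times?

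For stabilizing $w$, the answer to all three is yes, for $q=1$ and for $q$ in an interval $[q_0,1]$ that depends on $w$ (Theorems 1 and 3). Nothing is assumed about the strength of selection or the tails of the initial distribution. Theorem 2 treats monotone $w$, so that all non-constant log-concave viabilities are classified for random UC.

The proof traps arbitrary solutions between log-concave comparison sequences. What makes this possible is an inequality for self-convolutions (Proposition 1), which we have not found in the literature. We also use Efron's monotonicity theorem [3] and monotone iteration in the manner of Krasnosel'skii [5]. The idea of following the logarithmic derivative of a ratio of distributions back to the parents comes from Calvez, Poyato and Santambrogio [2]. They treat Fisher's infinitesimal model with strongly convex selection, for initial data whose tails match the equilibrium. There, a Gaussian kernel preserves log-concavity and strong convexity gives a uniform contraction. Neither is available here.

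Section 2 treats the two time evolutions together, and Section 3 develops the comparison principle. Sections 4 and 5 deal with stabilizing and directional selection, and Section 6 with finite populations. Section 7 describes the limits of the results.

## 2. Limit sets

In both (2) and (3), the increment or derivative of $p$ has the form
$$
h\,(\mathcal S_q(p)-p),\qquad rZ_q(p)\le h\le1, \tag{4}
$$
where we put $r=1$ in continuous time. Since $\|\mathcal R_q(p)-\mathcal R_q(p')\|\le2\|p-p'\|$ on $\mathcal P$,
$$
\|\mathcal S_q(p)-\mathcal S_q(p')\|\le\frac{4}{Z_q(p')}\,\|p-p'\| .\tag{5}
$$

Every closed convex set $C\subset\mathcal P$ with $\mathcal S_q(C)\subset C$ is forward invariant. This is clear for (2). The vector field in (3) is bounded and Lipschitz on $\mathcal P$, and by (4) it satisfies the subtangent condition on $C$. Hence solutions are unique, exist for all $t\ge0$ and stay in $C$ [7, Thm. VI.2.1].

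**Lemma 1.** *Let $p(t)$ be a solution along which $Z_q$ is bounded away from zero, and let $C\subset\mathcal P$ be convex. If $\operatorname{dist}(\mathcal S_q(p(t)),C)\to0$, then $\operatorname{dist}(p(t),C)\to0$. In particular, the set $\Omega$ of limit points of a relatively compact orbit satisfies*
$$
\Omega\subset\overline{\operatorname{conv}}\;\mathcal S_q(\Omega). \tag{6}
$$

*Proof.* By (4) and variation of constants, $p(t)$ is an average of $p(t_0)$ and the vectors $\mathcal S_q(p(s))$ with $t_0\le s\le t$. The weight of $p(t_0)$ tends to zero as $t\to\infty$. The distance from $C$ is a convex function, which gives the first claim. Along a relatively compact orbit, $Z_q$ is bounded below and $\mathcal S_q(p(t))$ approaches $\mathcal S_q(\Omega)$. This gives (6). ∎

## 3. Comparison with log-concave sequences

Random UC amounts to cutting arrays uniformly and joining two independent fragments [10, Sec. 5]:
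$$
\mathcal R_1(p)=Ap*Ap,\qquad (Ap)_a=\sum_{k\ge a}\frac{p_k}{k+1}.
$$
The linear map $A$ preserves the sum, and $p$ is recovered from $\pi=Ap$ by
$$
p_k=(k+1)(\pi_k-\pi_{k+1}).\tag{7}
$$
Thus $A\mathcal S_1(p)$ is a positive multiple of $\Phi(Ap)$, where
$$
\Phi(\pi)_a=\sum_{n\ge a}w_n\,\frac{(\pi*\pi)_n}{n+1}.
$$

Convolution preserves log-concavity [4], but the factor $1/(n+1)$ is log-convex. The next result shows that a *self*-convolution has enough concavity to absorb it. This fails for two different factors, such as $(1,1,1,\dots)$ and $(1,0,0,\dots)$. For related convolution theorems, see [13].

**Proposition 1.** *Let $\sigma$ be log-concave on $\mathbb N_0$. Put $c=\sigma*\sigma$ and $z_n=\sigma_{\lfloor n/2\rfloor}\sigma_{\lceil n/2\rceil}$. Then*
$$
c_n^2-c_{n-1}c_{n+1}\ge z_n^2\qquad(n\ge1).
$$
*Consequently, $\bar c_n=c_n/(n+1)$ is log-concave. If $\bar c_n^{\,2}=\bar c_{n-1}\bar c_{n+1}$, then the products $\sigma_a\sigma_{n-a}$, $0\le a\le n$, are all equal.*

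*Proof.* Put $\sigma_{-1}=0$. The symmetry of the convolution sums gives
$$
{\sum_{0\le a\le (n+1)/2}}'\begin{pmatrix}\sigma_a\\ \sigma_{a-1}\end{pmatrix}\begin{pmatrix}\sigma_{n-a}&\sigma_{n+1-a}\end{pmatrix}
=\frac12\begin{pmatrix}c_n+z_n&c_{n+1}\\ c_{n-1}&c_n-z_n\end{pmatrix},
$$
where the prime means that the term $a=(n+1)/2$, if present, is halved. By the Cauchy–Binet formula, the determinant of the left side is a positive combination of the numbers
$$
(\sigma_a\sigma_{b-1}-\sigma_{a-1}\sigma_b)(\sigma_{n-a}\sigma_{n+1-b}-\sigma_{n+1-a}\sigma_{n-b}),\qquad a<b.
$$
Both factors are non-negative by log-concavity, which proves the inequality.

The largest of the $n+1$ terms of $c_n$ is $z_n$. Hence $z_n\ge c_n/(n+1)$, with equality only if all terms agree. It follows that $c_{n-1}c_{n+1}\le c_n^2\,n(n+2)/(n+1)^2$, which gives the remaining claims. ∎

The distribution of one fragment, given the total length $n$, is $\mu_n(a)=\sigma_a\sigma_{n-a}/c_n$. Whenever $c_nc_{n+1}>0$, define
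$$
G_n(b)=2\sum_{a>b}\bigl(\mu_{n+1}(a)-\mu_n(a)\bigr),\qquad 0\le b\le n,
$$
and $G_n(-1)=0$. The positivity of $G_n$ is the two-variable case of Efron's theorem [3]. We need some additional estimates.

**Lemma 2.** *For log-concave $\sigma$, the vector $G_n$ is a probability vector, and*
$$
G_n(b)+G_n(n-b)=2\mu_n(b),\qquad G_n(b-1)+G_n(n-b)=2\mu_{n+1}(b),\tag{8}
$$
*for $0\le b\le n$ and $0\le b\le n+1$, respectively. Moreover,*
$$
G_n(n)\le\frac2{n+2},\qquad \sum_b b\,G_n(b)\le\frac{3n+1}4 .\tag{9}
$$

*Proof.* Log-concavity gives $\mu_{n+1}(a)\mu_n(a')\ge\mu_{n+1}(a')\mu_n(a)$ for $a>a'$. Summing over $a>b\ge a'$ shows $G_n(b)\ge0$. By normalization and by the symmetry $\mu_n(a)=\mu_n(n-a)$,
$$
\tfrac12G_n(b)=\sum_{a\le b}\mu_n(a)-\sum_{a\le b}\mu_{n+1}(a),\qquad
\tfrac12G_n(n-b)=\sum_{a\le b}\mu_{n+1}(a)-\sum_{a<b}\mu_n(a).
$$
This gives (8), and summing the first identity gives $\sum_bG_n(b)=1$.

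The weight $\mu_n(b)$ is a non-increasing function of $|b-n/2|$. Therefore $G_n(n)=2\mu_{n+1}(n+1)\le2/(n+2)$. By (8) and Chebyshev's sum inequality,
$$
\sum_b bG_n(b)\le\sum_b\mu_n(b)\max\{b,n-b\}\le\frac1{n+1}\sum_{b=0}^n\max\{b,n-b\}\le\frac{3n+1}4 .\qquad∎
$$

We describe comparison sequences by their successive ratios.

**Definition 1.** For a non-increasing sequence $x\in[0,1]^{\mathbb N_0}$, put
$$
\sigma_a=x_0\cdots x_{a-1},\qquad c=\sigma*\sigma,\qquad f=w\bar c,\qquad s_a=\Phi(\sigma)_a=\sum_{n\ge a}f_n ,
$$
with $\sigma_0=1$. We write $\sigma(x)$, $s(x)$ and so on when necessary. Let $X$ be the set of such $x$ with $0<s_0<\infty$, ordered componentwise. For $x\in X$, define
$$
F(x)_a=s_{a+1}/s_a\qquad(0/0:=0).
$$
For a non-negative sequence $\pi$, write $\pi\preceq x$ if $\pi_{a+1}\le x_a\pi_a$ for all $a$, and $\pi\succeq x$ if the reverse inequalities hold.

These conditions on $\pi$ are closed and convex. Note that $Ap\preceq\mathbf 1=(1,1,\dots)$ for every $p\in\mathcal P$.

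**Proposition 2.**

(a) *The map $F$ sends $X$ into itself and preserves order.*

(b) *Let $p\in\mathcal P$ and $x\in X$. If $Ap\preceq x$, then $A\mathcal S_1(p)\preceq F(x)$. The same holds with $\succeq$.*

(c) *If an orbit of $F$ converges monotonically to $x\in X$, then $F(x)=x$. The normalization $p$ of $w\,c(x)$ is then a fixed point of $\mathcal S_1$. It decays at least exponentially, and $Ap$ is proportional to $\sigma(x)$.*

*Proof.* By Proposition 1, $f$ is log-concave. On its support, $1/(1-F(x)_a)=\sum_{j\ge0}f_{a+j}/f_a$ is therefore non-increasing. To the left of the support $F(x)_a=1$, and to the right $F(x)_a=0$. So $F(x)$ is non-increasing. The sequence $\sigma(F(x))=s/s_0$ is positive at some point of $I$. It is log-concave and tends to zero, so it decays at least exponentially. Hence $F(x)\in X$.

Now let $\pi\ge0$ satisfy $\pi\preceq x$ and $\Phi(\pi)_0<\infty$. Put $d=\pi*\pi$ and $\hat s=\Phi(\pi)$. We claim that
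$$
d_nc_a\le d_ac_n\qquad(a<n).\tag{10}
$$
If all $x_a$ are positive, then $u=\pi/\sigma$ is non-increasing, and (8) gives
$$
\frac{d_{n+1}}{c_{n+1}}-\frac{d_n}{c_n}=\sum_bG_n(b)\,(u_{b+1}-u_b)\,u_{n-b}\le0 .
$$
In general, replace $x$ by $x\vee\eta$ and let $\eta\downarrow0$. This proves (10).

Multiply (10) by $w_aw_n/((a+1)(n+1))$ and sum over $n>a$. The result is $\hat s_{a+1}s_a\le\hat s_as_{a+1}$. If $s_a=0$, then $\hat s_{a+1}=0$, because $\pi\le\pi_0\sigma$. Thus $\Phi(\pi)\preceq F(x)$.

For $\pi\succeq x$ the inequalities are reversed, and there is nothing to prove where $s_a=0$. In the approximation step, one also replaces $\pi$ by the sequence with $\pi^\eta_0=\pi_0$ and $\pi^\eta_{a+1}=\max\{\pi_{a+1},(x_a\vee\eta)\pi^\eta_a\}$, which tends to $\pi$ pointwise.

Taking $\pi=Ap$ proves (b). Taking $\pi=\sigma(x')$ with $x'\le x$ completes (a).

In (c), monotone or dominated convergence gives $s_{a+1}(x)=x_as_a(x)$, that is, $s=s_0\sigma$. Since $\sigma_a=0$ forces $x_a=0$, this means $F(x)=x$. Finally, $A(wc)=s=s_0\sigma$, which gives the statements about $p$. ∎

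We shall start the comparison from below whenever
$$
w_0=0\quad\text{or}\quad w_1>w_0 .\tag{11}
$$
By log-concavity, this holds unless $w$ is non-increasing. Define $\varepsilon_*$ and, for $0<\varepsilon\le\varepsilon_*$, a sequence $\underline x^{\varepsilon}\in X$ as follows.

- If $w_0>0$, let $\varepsilon_*=(w_1-w_0)/(w_1+w_0)$ and $\underline x^\varepsilon=(\varepsilon,0,0,\dots)$.
- If $w_0=0$, let $\varepsilon_*=1$, and let $\underline x^\varepsilon_a$ be $1$ for $a<k_-$ and $0$ otherwise.

In both cases,
$$
F(\underline x^\varepsilon)\ge\underline x^\varepsilon .\tag{12}
$$
In the first case, $F(\underline x^\varepsilon)_0\ge w_1\varepsilon/(w_0+w_1\varepsilon)\ge\varepsilon$. In the second, $F(x)_a=1$ for all $a<k_-$.

Put $D_\varepsilon=\{p\in\mathcal P: Ap\succeq\underline x^\varepsilon\}$. Every $p\in\mathcal P\setminus\{e_0\}$ lies in some $D_\varepsilon$, and $D_\varepsilon=\mathcal P$ if $w_0=0$.

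## 4. Stabilizing selection

In this section $w$ is stabilizing. Then (11) holds, $k_+\ge1$, and $w$ decays at least exponentially, so that $\mathbf 1\in X$. The main result of the article is the following.

**Theorem 1.** *Let $w$ be log-concave and not monotone. There are $q_0<1$ and $\gamma>0$, depending only on $w$, such that the following holds for all $q\in[q_0,1]$. The map $\mathcal S_q$ has exactly one fixed point $p^{(q)}$ in $\mathcal P\setminus\{e_0\}$. Every solution of* (2) *or* (3) *with $p(0)\in\mathcal P\setminus\{e_0\}$ satisfies*
$$
\|p(t)-p^{(q)}\|=O(e^{-\gamma rt})\qquad(t\to\infty),
$$
*with $r=1$ in continuous time. The sequence $p^{(1)}_k/(k+1)$ is log-concave with support $I$.*

We first show that the upper and lower comparison sequences for $q=1$ have the same limit. This requires the derivative of $F$ in logarithmic coordinates.

Let $X_+$ be the set of non-constant $x\in X$ such that $x_a>0$ exactly for $a<k_+$. For $x\in X_+$ and a real sequence $v$ indexed by the integers $0\le a\le k_+$, put
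$$
(Mv)_a=\frac1{s_a}\sum_{n\ge a}f_n\,g_n,\qquad g_n=2\sum_b\mu_n(b)v_b .
$$
This is the derivative of $\log s_a$ when $\log\sigma$ is varied in the direction $v$. Write $\nabla v_a=v_{a+1}-v_a$. Summation by parts gives
$$
\nabla g_n=\sum_bG_n(b)\nabla v_b,\qquad (Mv)_a=g_a+\sum_{a\le n<k_+}\frac{s_{n+1}}{s_a}\nabla g_n .
$$
Therefore
$$
\nabla Mv=J\,\nabla v,\qquad J(a,b)=(1-F(x)_a)\sum_{a\vee b\le n<k_+}\frac{s_{n+1}}{s_{a+1}}\,G_n(b),\tag{13}
$$
for $0\le a,b<k_+$. The rearrangements are valid if $v$ grows at most polynomially, or if $v$ is non-decreasing and $Mv$ is finite.

**Lemma 3.** *For $x\in X_+$, the matrix $J$ is non-negative and satisfies*
$$
\sum_bJ(a,b)<1,\qquad\sum_bJ(a,b)\,b\le\tfrac34a+B\qquad(0\le a<k_+),\tag{14}
$$
*where $B>0$ depends only on $w$. For any non-negative matrix $J$ satisfying* (14)*, there are $L\ge1$ and $\vartheta<1$ such that $V_a=L+a$ obeys $JV\le\vartheta V$.*

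*Proof.* With $y=F(x)$, the sum of row $a$ is
$$
(1-y_a)(1+y_{a+1}+y_{a+1}y_{a+2}+\cdots).
$$
Since $y$ is non-increasing and $y_a>0$, this is less than $1$ unless $y_b=y_a\in(0,1)$ for all $b\ge a$. In that case $k_+=\infty$, and $f=w\bar c$ is positive and geometric from $a$ on. Both factors are log-concave, so $\bar c_n^{\,2}=\bar c_{n-1}\bar c_{n+1}$ for all $n>a$. Proposition 1 gives $\sigma_0\sigma_n=\sigma_1\sigma_{n-1}$, that is, $x_{n-1}=x_0$, for all these $n$. Then $x$ is constant, which was excluded.

Next, $s_{a+1+j}/s_{a+1}\le\sigma(y)_j\le\sigma(F(\mathbf 1))_j$. Together with (9), this gives the second bound with $B=1+\sum_j j\,\sigma(F(\mathbf 1))_j<\infty$.

For the last claim, choose $L\ge1$ with $L\bigl(1-\sum_bJ(a,b)\bigr)>B$ for the finitely many $a<8B$. Then $(JV)_a<V_a$ for these $a$. For $a\ge8B$,
$$
\frac{(JV)_a}{V_a}\le\frac{L+7a/8}{L+a}\le\frac{L+7B}{L+8B}<1 .\qquad∎
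$$

**Proposition 3.** *The map $\mathcal S_1$ has a fixed point $p^*\neq e_0$ such that $p^*_k/(k+1)$ is log-concave with support $I$. If a non-empty set $\Omega\subset D_{\varepsilon_*}$ satisfies* (6) *with $q=1$, then $\Omega=\{p^*\}$.*

*Proof.* Write $\underline x=\underline x^{\varepsilon_*}$. By (12) and Proposition 2,
$$
F^j(\underline x)\uparrow x^-,\qquad F^j(\mathbf 1)\downarrow x^+,
$$
where $x^-\le x^+$ are fixed points of $F$.

Both lie in $X_+$. Indeed, let $x$ be one of them, and let $m\in[1,\infty]$ be the supremum of the support of $\sigma(x)$. The relation $s=s_0\sigma$ gives $m=\min\{2m,k_+\}$, so $m=k_+$. If $x$ were a constant $\xi>0$, we would have $\bar c_n=\xi^n$ and $f_n=s_0(1-\xi)\xi^n$, and $w$ would be constant.

Put $\delta_a=\log(x_a^+/x_a^-)\ge0$ for $a<k_+$, and $v_a=\sum_{b<a}\delta_b$. For $0<\theta<1$, the sequence $x^\theta=(x^-)^{1-\theta}(x^+)^\theta$ belongs to $X_+$, and $\sigma(x^\theta)=\sigma(x^-)e^{\theta v}$. Each $s_a(x^\theta)$ is a series of non-negative multiples of functions $e^{\lambda\theta}$ with $\lambda\ge0$, and it converges at $\theta=1$. So it is continuous on $[0,1]$ and may be differentiated termwise on $(0,1)$. By (13),
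$$
\frac{d}{d\theta}\log F(x^\theta)_a=(J^\theta\delta)_a .
$$
Since both end points are fixed by $F$, integration yields
$$
\delta=\bar J\delta,\qquad \bar J=\int_0^1J^\theta\,d\theta .\tag{15}
$$
The matrix $\bar J$ inherits (14).

To use this, we show that $\delta$ grows at most linearly. For $x=x^\pm$ and $\max\{k_-,1\}\le a<k_+$, the relation $f_a=s_a(1-x_a)$ gives
$$
x_a=\frac{w_{a+1}\bar c_{a+1}}{w_a\bar c_a}\cdot\frac{1-x_a}{1-x_{a+1}} .
$$
The last factor lies between $1-x^+_{k_-}>0$ and $1$. The derivative of $\log(c_{a+1}/c_a)$ along $x^\theta$ is $\sum_bG^\theta_a(b)\delta_b$. Hence
$$
\delta_a\le C+\sum_{b\le a}\delta_b\int_0^1G_a^\theta(b)\,d\theta,\qquad C=-\log(1-x^+_{k_-}).
$$
The weights sum to $1$, and by (9) the weight of $b=a$ is at most $2/3$. Thus $\delta_a\le3C+\max_{b<a}\delta_b$.

It follows that $\delta\le C'V$ for some $C'$, where $V$ is the weight that Lemma 3 provides for $\bar J$. Now (15) gives $\delta\le C'\vartheta^jV$ for all $j$. So $\delta=0$, and $x^-=x^+=:x^*$.

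Let $p^*$ be the corresponding fixed point from Proposition 2(c). Then $p^*_k/(k+1)$ is proportional to $f_k(x^*)$, which is log-concave with support $I$.

Finally, the sets
$$
C_j=\{p\in\mathcal P:\ Ap\succeq F^j(\underline x),\ Ap\preceq F^j(\mathbf 1)\}
$$
are closed and convex, with $C_0=D_{\varepsilon_*}$ and $\mathcal S_1(C_j)\subset C_{j+1}$. By (6) and induction, $\Omega\subset C_j$ for all $j$. For $p\in\Omega$, the probability vector $Ap$ is therefore proportional to $\sigma(x^*)$, and $p=p^*$ by (7). ∎

The formula for $\mathcal S_1$ defines a smooth map near $p^*$ in the affine space $p^*+E$, where $E=\{u\in\ell^1(I):\sum_ku_k=0\}$.

**Proposition 4.** *The derivative $\Lambda=D\mathcal S_1(p^*)$ has spectral radius less than $1$ on $E$.*

*Proof.* With $\pi^*=Ap^*$,
$$
\Lambda u=\frac{2\,w\,(Au*\pi^*)}{Z_1(p^*)}-\kappa(u)\,p^*,
$$
where the bounded functional $\kappa$ makes the sum zero. The $k$-th entry of the first term is at most $2w_k\|u\|/Z_1(p^*)$ in modulus. Since $w$ is summable, $\Lambda$ is compact.

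Let $u\in E$ have finite support, and put $v^{(t)}=A\Lambda^tu/\pi^*$. Then $v^{(t+1)}-Mv^{(t)}$ is constant, where $M$ belongs to $x^*$. As $v^{(0)}$ has finite support, (13), Lemma 3 and induction give
$$
|\nabla v^{(t)}|\le C\vartheta^tV .
$$
Also $\sum_a\pi^*_av^{(t)}_a=0$, and $\pi^*$ decays at least exponentially. Hence $|v^{(t)}_a|\le C'\vartheta^t(1+a)^2$, and $\|\Lambda^tu\|\to0$ by (7).

On the complexification of $E$, let $\Pi$ be the finite-rank spectral projection for the eigenvalues of modulus at least $1$. From $\Lambda^t\Pi u\to0$ we get $\Pi u=0$. Finitely supported vectors are dense in $E$, so $\Pi=0$. ∎

The last ingredient supplies compactness and controls the dependence on $q$. Let $\beta=\lim_k w_{k+1}/w_k<1$, with $\beta=0$ if $k_+<\infty$. Fix $q_1\in(\beta,1)$ and define the compact convex set
$$
K=\{p\in\mathcal P:\ p_k\le(k+1)\,q_1^{-k}\,w_k/w_{k_-}\ \text{for all }k\}.
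$$

**Lemma 4.**

(a) *For $q\in[q_1,1]$, one has $\mathcal S_q(\mathcal P)\subset K$.*

(b) *If $w_0>0$, $q\in(0,1]$ and $0<\varepsilon\le\varepsilon_*$, then*
$$
\mathcal S_q(D_\varepsilon)\subset D_{\varphi(\varepsilon)},\qquad\varphi(\varepsilon)=\frac{w_1\varepsilon}{w_0+(w_0+w_1)\varepsilon}.
$$
*For $\varepsilon<\varepsilon_*$, the iterates $\varphi^j(\varepsilon)$ increase strictly to $\varepsilon_*$.*

(c) *As $q\to1$, the bilinear maps on $\ell^1$ that define $w\mathcal R_q$ converge in norm to the one that defines $w\mathcal R_1$.*

*Proof.* (a) From (1),
$$
T^{(q)}_{i+1|k\ell}\le\frac{i+2}{q(i+1)}\,T^{(q)}_{i|k\ell}.
$$
So $q^i\mathcal R_q(p)_i/(i+1)$ is non-increasing. Compare $i=k$ with $i=k_-$ and use $\mathcal S_q(p)_{k_-}\le1$.

(b) Put $\pi=Ap$, so that $\pi_0=p_0+\pi_1$. A pair $(0,\ell)$ has offspring uniform on $\{0,\dots,\ell\}$. For $k,\ell\ge1$ we have $T^{(q)}_{1|k\ell}=(2/q)T^{(q)}_{0|k\ell}$. Thus, for some $\rho\ge0$,
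$$
\mathcal R_q(p)_0=p_0(\pi_0+\pi_1)+\rho,\qquad \tfrac12\mathcal R_q(p)_1\ge p_0\pi_1+\rho .
$$
If $\pi_1\ge\varepsilon\pi_0$, then $p'=\mathcal S_q(p)$ and $\pi'=Ap'$ therefore satisfy
$$
\pi_1'\ge\frac{p'_1}2\ge\frac{w_1\varepsilon}{w_0(1+\varepsilon)}\,(\pi_0'-\pi_1').
$$
This is $\pi_1'\ge\varphi(\varepsilon)\pi_0'$. The function $\varphi$ is increasing and strictly concave, with fixed points $0$ and $\varepsilon_*$, which gives the last statement.

(c) The norm of the difference is at most
$$
\sum_iw_i\sup_{k,\ell}\bigl|T^{(q)}_{i|k\ell}-T^{(1)}_{i|k\ell}\bigr| .
$$
Since $T^{(q)}_{i|k\ell}$ is a non-decreasing function of $i\wedge j$, it is at most $1/(k+\ell-2i+1)$ when $k+\ell\ge2i$. For fixed $i$, all but finitely many pairs $(k,\ell)$ thus contribute uniformly little. By continuity in $q$, each supremum tends to zero, and dominated convergence finishes the proof. ∎

*Proof of Theorem 1.* By Proposition 4, $\Lambda$ is a strict contraction for an equivalent norm $|\cdot|$ on $E$. By Lemma 4(c), there are a closed $|\cdot|$-ball $U\not\ni e_0$ around $p^*$ and constants $\vartheta<1$ and $Z_0>0$ such that, for all $q$ close to $1$,
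$$
|D\mathcal S_q|\le\vartheta\ \text{ and }\ Z_q\ge Z_0\ \text{ on }U,\qquad \mathcal S_q(U)\subset U .
$$
The set $U\cap\mathcal P$ is forward invariant, and by Banach's theorem it contains a unique fixed point $p^{(q)}$. In particular, $p^{(1)}=p^*$. For $p\in U\cap\mathcal P$ and $0\le h\le1$,
$$
\bigl|p+h(\mathcal S_q(p)-p)-p^{(q)}\bigr|\le\bigl(1-h(1-\vartheta)\bigr)\,\bigl|p-p^{(q)}\bigr| .
$$
By (4), every solution that enters $U$ converges at the stated rate with $\gamma=(1-\vartheta)Z_0$. In continuous time, apply the inequality to the upper right derivative of $|p(t)-p^{(q)}|$.

It remains to show that every non-trivial solution enters $U$. Let $q\ge q_1$. By Lemma 4(a), the orbit lies in the compact set $\operatorname{conv}(\{p(0)\}\cup K)$. Its limit set $\Omega$ satisfies (6), so $\Omega\subset K$. If $w_0>0$, the orbit also stays in some $D_\varepsilon$, and (6) with Lemma 4(b) gives $\Omega\subset D_{\varphi^j(\varepsilon)}$ for all $j$. In either case,
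$$
\Omega\subset K\cap D_{\varepsilon_*}.
$$

Suppose there were $q_n\to1$ and limit sets $\Omega_n$ of non-trivial solutions, for any values of $r$, that are not contained in the interior of $U$. A subsequence converges in the Hausdorff metric to a non-empty compact set $\Omega\subset K\cap D_{\varepsilon_*}$. By Lemma 4(c), $\mathcal S_{q_n}\to\mathcal S_1$ uniformly on $K$. Taking closed convex hulls does not increase Hausdorff distances, so $\Omega$ satisfies (6) with $q=1$. Proposition 3 gives $\Omega=\{p^*\}$, a contradiction.

Hence there is $q_0<1$ such that, for $q\ge q_0$, every non-trivial solution enters the interior of $U$. This proves convergence, and with it the uniqueness of the non-trivial fixed point. ∎

**Remark.** If $w$ is the indicator of a finite window not containing $0$, then $wp=p$ on $\mathcal P$. Equation (2) then reads $p(t+1)\propto w\,[(1-r)p(t)+r\mathcal R_q(p(t))]$. For truncation selection, Theorem 1 thus also covers non-overlapping generations with any crossover probability $r>0$.

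## 5. Directional selection

Without an intermediate optimum, no balance is reached.

**Theorem 2.** *Let $q=1$, let $w$ be log-concave, monotone and not constant, and let $p(t)$ solve* (2) *or* (3) *in $\mathcal P$.*

(a) *If $w$ is non-increasing, then $\|p(t)-e_0\|\to0$.*

(b) *If $w$ is non-decreasing and $p(0)\ne e_0$, then $p_k(t)\to0$ for every $k$.*

*Proof.* We first show that a fixed point $p$ with finite mean must be $e_0$. Crossover preserves the mean. Monotone selection changes it strictly, unless $w$ is constant on the support of $\mathcal R_1(p)$. So $w$ is constant there, and $p=\mathcal R_1(p)$. The support of $\mathcal R_1(p)$ is an interval starting at $0$ whose supremum is twice that of the support of $p$. It is therefore $\{0\}$ or $\mathbb N_0$, and the second case would make $w$ constant.

(a) Here $w_0>0$ and $w$ decays at least exponentially. By Proposition 2, $F^j(\mathbf 1)$ decreases to a fixed point of $F$, which must be the zero sequence by the first paragraph. The proof of Lemma 4(a) applies, so the orbit is relatively compact. By (6) and induction, every limit point $p$ satisfies $Ap\preceq F^j(\mathbf 1)$ for all $j$. Thus $p=e_0$.

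(b) Condition (11) holds. Choose $\varepsilon$ with $p(0)\in D_\varepsilon$. The sequences $x^j=F^j(\underline x^\varepsilon)$ increase with $j$. A limit other than $\mathbf 1$ would lie in $X$ and give a non-trivial fixed point with finite mean. So $x^j\uparrow\mathbf 1$.

By symmetry, the offspring of $(k,\ell)$ has at least $(k+\ell)/2$ copies with probability at least $1/2$. Hence $Z_1\ge w_{k_-}/2$ on $\mathcal P$, and $\mathcal S_1$ is Lipschitz by (5). The closed convex sets $C_j=\{p\in\mathcal P:Ap\succeq x^j\}$ satisfy $\mathcal S_1(C_j)\subset C_{j+1}\subset C_j$, and the orbit stays in $C_0$. Lemma 1 and induction give $\operatorname{dist}(p(t),C_j)\to0$ for every $j$. On $C_j$,
$$
\frac{p_k}{k+1}\le(Ap)_0\le\Bigl(\sum_a\sigma(x^j)_a\Bigr)^{-1},
$$
and the right side tends to zero as $j\to\infty$. ∎

**Remark.** In Takahata's model [12], the offspring of $(k,\ell)$ is uniform on $\{0,\dots,k+\ell\}$. Suppose selection acts on gene dosage, so that the pair has viability $w_{k+\ell}$. Then one generation maps the chromosome distribution $\pi$ to the normalization of $\Phi(\pi)$. The distribution of the dosage among survivors, which is proportional to $w\,(\pi*\pi)$, evolves by $\mathcal S_1$. Theorems 1 and 2 with $q=r=1$ therefore settle this model too, provided the first generation has survivors.

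## 6. Finite populations

The relation to finite populations was raised in [10, Sec. 7]. We consider the Wright–Fisher chain in which $P(t+1)$ is the empirical distribution of $N$ independent draws from $\mathcal S_q(P(t))$.

**Theorem 3.** *Let $w$ be stabilizing, $q\in[q_0,1]$ and $0<\varepsilon<\varepsilon_*$. There are $C,c>0$ such that, for all $N$, $t$ and $P(0)\in D_\varepsilon$,*
$$
\mathbb E\,\bigl\|P(t)-\mathcal S_q^{\,t}(P(0))\bigr\|\le CN^{-1/2}+2te^{-cN}.
$$
*The probability that the array is lost by time $t$ is at most $te^{-cN}$. If $w_0=0$, the term $2te^{-cN}$ can be omitted.*

*Proof.* Every point of the compact set $K\cap D_\varepsilon$ is mapped into the interior of the invariant ball $U$ by some iterate of $\mathcal S_q$. By compactness and Lemma 4, there is a single $t_0$ with $\mathcal S_q^{t_0}(D_\varepsilon)\subset U$. Use (5) and $\min_KZ_q>0$ for the first $t_0$ steps, and the contraction on $U$ afterwards. This gives
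$$
\|\mathcal S_q^t(p)-\mathcal S_q^t(p')\|\le C\vartheta^t\|p-p'\|\qquad(p\in D_\varepsilon,\ p'\in K\cap D_\varepsilon).\tag{16}
$$

If $w_0=0$, the chain cannot leave $D_\varepsilon=\mathcal P$. Otherwise, consider the linear functional $p\mapsto(Ap)_1-\varepsilon(Ap)_0$. Its coefficients lie in $[-1,1]$, and it has a positive minimum on the compact set $K\cap D_{\varphi(\varepsilon)}$, which contains $\mathcal S_q(D_\varepsilon)$. By Hoeffding's inequality, the chain leaves $D_\varepsilon$ by time $t$ with probability at most $te^{-cN}$. This also bounds the probability of loss.

If the chain stays in $D_\varepsilon$ up to time $t$, telescoping and (16) yield
$$
\|P(t)-\mathcal S_q^t(P(0))\|\le C\sum_{j=1}^t\vartheta^{t-j}\,\|P(j)-\mathcal S_q(P(j-1))\| .
$$
Each norm on the right has expectation at most $N^{-1/2}\sup_{p\in K}\sum_k\sqrt{p_k}$, and this supremum is finite by the definition of $K$. On the complementary event, the left side is at most $2$. ∎

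## 7. Concluding remarks

For random UC with a non-constant log-concave viability, the shape of $w$ alone decides whether an array is lost, grows without bound or settles at a unique equilibrium.

Some assumption on this shape is necessary. Suppose that only the copy numbers $1$ and $11$ are viable, and put $\zeta=p_{11}/(12p_1)$. Then $\mathcal S_1$ acts by
$$
\zeta\mapsto\frac{w_{11}}{3w_1}\cdot\frac{\zeta(1+6\zeta)}{(1+2\zeta)^2}.
$$
This map has three fixed points if $8/3<w_{11}/w_1<3$, and none of them is trivial.

Two questions are not settled here. First, our $q_0$ comes from a compactness argument and is not explicit. For every $q>\beta$, Lemma 4 and Schauder's theorem still give a non-trivial fixed point in $K\cap D_{\varepsilon_*}$, and the array is not lost. This includes all $q>0$ for Gaussian or truncation selection, but we have not proved uniqueness in that whole range.

Second, selection in (2) and (3) acts once, on the products of crossover. If crossover is rare and non-recombinant chromosomes are selected again in every generation, we cover only truncation selection. The comparison method does not extend directly, because mixtures of log-concave sequences need not be log-concave.
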